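\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[Theorem]{Example}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\wt{\mathrm{wt}}
\newcommand\fusing{\mathrm{fusing}}
\newcommand\eqv{\mathrm{eq}}
\newcommand\eu{\mathrm{eu}}
\newcommand\pr{\mathrm{pr}}
\newcommand\rX{\overleftarrow{X}}
\newcommand\calT{\mathcal T}
\newcommand\mat[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{A short proof of the DS pipe dream formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson and Lederer expanded the direct sum of two Schubert varieties,
  in circle-equivariant $K$-homology, as a sum over ``DS pipe dreams''.
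  Their argument rests on Knutson's degenerations of interval positroid
  varieties. We give a direct proof, after repairing two points in the
  printed statement. One row of tiles computes a pushforward between flag
  manifolds, and two identities of $3\times3$ matrices reduce this claim to
  the class of a point. The two halves of a pipe dream then compute two
  successive steps in building the direct sum, with a two-step flag
  manifold in between.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction, and statement of results}

\subsection{The direct sum ring}

Call $j$ a \defn{pivot} of a subspace $V\subseteq\CC^n$ if some vector of $V$
has its first nonzero coordinate in position $j$. For a bit string $\lambda$,
the \defn{Schubert variety} $X^\lambda$ is the closure of the set of subspaces
whose pivots are the positions of the $1$s. Its dimension $|\lambda|$ counts
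the pairs in which a $1$ precedes a $0$.

Let $\lambda$ have content $0^b1^a$ and $\mu$ have content $0^d1^c$.
Put $m=b+d+c$ and $n=m+a$, and split
$$ \CC^n=B\oplus D\oplus C\oplus A $$
into consecutive blocks of $b,d,c,a$ coordinates. Regarding $X^\lambda$ in
$Gr_a(B\oplus A)$ and $X^\mu$ in $Gr_c(D\oplus C)$, we get the
\defn{direct sum variety} $X^\lambda\oplus X^\mu\subseteq Gr_{a+c}(\CC^n)$.
It is stable under the circle $S$ that has weight $1$ on $B\oplus D$ and
weight $0$ on $C\oplus A$. Write $[X]$ for the class of $\mathcal O_X$, and
$\exp(t)$ for that of the weight $1$ representation. The Schubert coefficients
of $[X^\lambda\oplus X^\mu]$ lie in $\ZZ[\exp(\pm t)]$. They are the structure
constants of the deformation $R^{K^S}$ of symmetric functions introduced by
Knutson and Lederer \cite{KL}.

\subsection{The pipe dream formula}\label{ssec:statement}

Horizontal edges of tiles are labeled by $0,1,R$ or $Q$. A vertical edge
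carries either $0$ or a \defn{word} of distinct letters from $\{1,R,Q\}$,
in which $1$ can only come last. These are the \defn{lower tiles}:
\begin{center}
\begin{tikzpicture}
  \foreach \o/\nm/\we/\so/\no/\ea in
    {0/crossing/W/x/x/W, 3.3/dot/0/x/0/x,
     6.6/fusor/Wx/0/x/0, 9.9/displacer/Wx/x'/x/Wxx'}
  {\begin{scope}[shift={(\o,0)}]
     \draw (0,0) rectangle (1,1);
     \node at (.5,1.85) {\small\nm};
     \node[left] at (0,.5) {\small$\we$};
     \node[below] at (.5,0) {\small$\so$};
     \node[above] at (.5,1) {\small$\no$};
     \node[right] at (1,.5) {\small$\ea$};
   \end{scope}}
  \draw[very thick] (0,.5)--(1,.5) (.5,0)--(.5,1);
  \foreach \o in {3.3,6.6,9.9}
  {\begin{scope}[shift={(\o,0)}]
     \draw[very thick,rounded corners=6pt] (0,.5)--(.5,.5)--(.5,1);
     \draw[very thick,rounded corners=6pt] (.5,0)--(.5,.5)--(1,.5);
   \end{scope}}
\end{tikzpicture}
\end{center}
In a crossing, $W$ is a word or $0$. In the last two tiles, $Wx$ and $Wxx'$ are
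words and $W$ may be empty. The dot with $x=0$ is the \defn{equivariant} tile.
The curves join into \defn{pipes}, each labeled by the last letter on any edge
it passes. The \defn{upper tiles} are the left-right reflections of the lower
ones, with $0$ and $1$ exchanged.

Write $\lambda=\lambda'\lambda''$, where $\lambda'$ has length $b$. Let $r$ be
the number of $1$s in $\lambda'$, which is also the number of $0$s in
$\lambda''$. The region to be tiled (figure \ref{fig:region}) has two halves,
and in each we number the rows from the top.
\begin{itemize}
\item The \defn{lower half} has $b$ rows, the $i$th occupying columns
  $i,\dots,m$. The bottoms of its columns read $R^b\mu$, and its West edges
  are $0$. Its East edges, read upward, are $\lambda'$ with $0\mapsto R$,
  $1\mapsto0$. Its last $c$ columns are \defn{shaded}.
\item The \defn{upper half} has $a$ rows, the $i$th occupying columns
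  $1,\dots,n+1-i$. The bottoms of its last $a$ columns read $Q^{a-r}0^r$, and
  its East edges are $1$. Its West edges, read downward, are $\lambda''$ with
  $0\mapsto R$, $1\mapsto Q$. Its first $b+d$ columns are shaded.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75,lab/.style={fill=white,inner sep=1pt,font=\scriptsize}]
  \fill[gray!25] (0,3) rectangle (5,6);
  \fill[gray!25] (5,0) rectangle (7,3);
  \draw (0,6)--(0,2)--(1,2)--(1,1)--(2,1)--(2,0)--(7,0)--(7,3)--(8,3)
        --(8,4)--(9,4)--(9,5)--(10,5)--(10,6)--cycle;
  \draw[dashed] (0,3)--(7,3);
  \foreach \k in {0,1,2}
   {\node[lab] at (\k,2.5-\k) {$0$};
    \node[lab] at (\k+.5,2-\k) {$R$};
    \node[lab] at (\k+8,3.5+\k) {$1$};}
  \node[lab] at (7.5,3) {$Q$};
  \node[lab] at (8.5,4) {$Q$};
  \node[lab] at (9.5,5) {$0$};
  \node[below] at (5,0) {$\mu$};
  \node[right] at (7,1.5) {$\lambda'$};
  \node[left] at (0,4.5) {$\lambda''$};
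  \node[below] at (3.5,3) {$\omega$};
  \node[above] at (5,6) {$\nu$};
\end{tikzpicture}
\caption{The region, for $a=b=3$, $c=d=2$, $r=1$.}\label{fig:region}
\end{figure}

A \defn{$K$-DS pipe dream} $P$ fills each half with its own kind of tile,
labels matching, subject to two rules.
\begin{enumerate}
\item[(P1)] The two pipes in a crossing have different labels. If the
  horizontal one is $1$, the vertical one is $0$ (in the upper half, exchange
  $0$ and $1$).
\item[(P2)] An $R$-pipe and a $Q$-pipe cross at most once. If they share a
  displacer, then they cross in a higher row.
\end{enumerate}
The North labels form a bit string $\nu(P)$. Give each square the
\defn{parameter} $q=\exp(t)$ if it is shaded and $q=1$ if not, and set
$$ \wt(P)=\prod_{\text{equivariant tiles}}(1-q)\ \prod_{\text{fusors}}q. $$
Thus $P$ contributes only if all its equivariant tiles are shaded. Let
$\eqv(P)$ count the equivariant tiles and $\fusing(P)$ the displacers. Since
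each displacer lengthens a word by one letter, $\fusing(P)$ is also the total
length of the $W$s in the fusors.

\begin{Theorem}[{\cite[theorem 1.4]{KL}}]\label{thm:main}
  In $K^S_0(Gr_{a+c}(\CC^n))$,
  $$ [X^\lambda\oplus X^\mu]=\sum_P(-1)^{\fusing(P)}\,\wt(P)\,[X^{\nu(P)}], $$
  where $P$ runs over the $K$-DS pipe dreams of $\lambda$ and $\mu$. Each of
  them satisfies $\fusing(P)=|\lambda|+|\mu|-|\nu(P)|+\eqv(P)$.
\end{Theorem}

The homology formul\ae\ \cite[theorem 1.2]{KL} are the leading terms of this
one, in which only the $P$ with $\fusing(P)=0$ survive.

\begin{example}
  For $\lambda=\mu=10$, five pipe dreams contribute. Here $\omega$ is the
  string between the two rows, and $q=\exp(t)$.
  $$\begin{array}{c|ccccc}
    \omega & R10 & R10 & R01 & 01R & 0R1\\
    \nu & 1100 & 1010 & 1001 & 0110 & 0101\\ \hline
    \text{coefficient} & (1-q)^2 & q(1-q) & q & q & -q
  \end{array}$$
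  The coefficients add up to $1$, as pushing forward to a point requires.
\end{example}

\subsection{Two repairs to the printed statement}

The statement in \cite{KL} is not correct if read literally, and ours differs
from it in two respects.

First, the weight printed there is $\exp(t)$ for every fusor, whereas the
proof there gives weight $1$ to the unshaded ones. The latter is right. For
$\lambda=10$ and $\mu=0$ only one pipe dream contributes, so its weight must be
$1$, and it has an unshaded fusor.\footnote{The coefficients in
\cite[example 1.5]{KL} do not add up to $1$ either.}

Second, (P1) for words of several letters, and (P2), are not printed there.
They adapt conditions in \cite[\S1.2, \S1.5]{K}, the source of the tiles.
Without (P2), the data $\lambda=11100$, $\mu=10$ admit a tiling whose rows have
North sides
$$ 01R,\quad 0R1R,\quad 01QR1,\quad 01Q101,\quad 0110101 $$
from bottom to top, with no displacer or equivariant tile. It would put a
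$5$-dimensional term into the homology class of a $7$-dimensional variety.
In fact no additional tiling of nonzero weight can be allowed. With the sign
defined by dimensions, as in \cite{KL}, every term in the coefficient of
$[X^\nu]$ has the form $(-1)^{|\lambda|+|\mu|-|\nu|}(\exp(t)-1)^k\exp(lt)$, and
such terms cannot cancel.

\subsection{Outline of the paper}

The proof in \cite{KL} twice invokes the main theorem of \cite{K}, and connects
the two uses by rotating and dualizing juggling patterns. That theorem in turn
requires finding the components of certain degenerations of positroid
varieties, and all their intersections. We use none of this. From \cite{KL} we
keep the ideas of reversing the coordinates in $A$ and $B$, and of treating the
upper half by Grassmannian duality.

In \S\ref{sec:tilings} we compute the sum over tilings of a trapezoid. The
tiles there are those of bumpless pipe dreams \cite{LLS,W}, and the method of
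matching a Yang--Baxter equation with a divided difference recursion goes back
to \cite{FK}; for these tiles see \cite{BS}. The closest argument is Fan, Guo
and Xiong's proof \cite{FGX} of an extension of the separated-descent rule of
\cite{KZ}. That the rows of their model match a Pieri rule is observed in
\cite{FGLX}, where a much more general Pieri rule is proved using the left Weyl
group action. So the results of \S\ref{sec:tilings} are variants of known ones,
but we prove them in full. Working with one row lets us use one Yang--Baxter
equation, where \cite{FGX} use two, and makes the initial condition a point.

In \S\ref{sec:halves} we read the string $\omega$ between the halves as a
Schubert class on a two-step flag manifold. This step, which seems to be new,
reduces the passage from one half to the other to linear algebra.

\section{Flag manifolds and ordered tilings}\label{sec:tilings}

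\subsection{Schubert varieties and simple reflections}

Let $T$ be the diagonal torus, acting on the basis vector $e_j\in\CC^n$ by the
character $y_j$, and let $E_i=\langle e_1,\dots,e_i\rangle$. Fix a finite
ordered alphabet whose \emph{largest} letter is $0$. A \defn{flag} $F$ is a
weakly increasing family of subspaces $F_x$, indexed by the letters, with
$F_0=\CC^n$. Its \defn{string} has in position $j$ the least letter $x$ such
that $j$ is a pivot of $F_x$. The flags with string $w$ form a Schubert cell
$X^w_\circ$, with closure $X^w$ and dimension $|w|=\#\{i<j: w_i<w_j\}$. The
rearrangements of $w$ index the cells of one flag manifold $Fl$. The alphabet
$1<0$ gives Grassmannians.

We need three standard facts.
\begin{enumerate}
\item[(F1)] The $[X^w]$ form a basis of $K^T(Fl)$ over
  $\ZZ[y_1^{\pm1},\dots,y_n^{\pm1}]$ \cite{KK}. If $w$ arises from $v$ by
  sorting the letters in some set of positions into increasing order, then
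  $X^v\subseteq X^w$.
\item[(F2)] Schubert varieties have rational singularities. If an opposite
  Schubert variety $\Omega$ meets $X^w$, then $Z=X^w\cap\Omega$ is reduced and
  irreducible of the expected dimension, has rational singularities, and meets
  $X^w_\circ$. The higher Tor sheaves vanish, so $[Z]=[X^w][\Omega]$
  \cite[\S1]{Br}.
\item[(F3)] Let $Y\subseteq Fl$ be a $T$-stable subvariety. If $g:Z\to Y$ is
  proper, birational and equivariant, and $Z$ has rational singularities, then
  the class $\langle Y\rangle:=g_*[Z]$ depends only on $Y$. (Dominate two
  choices of $Z$ by one equivariant resolution.) In particular
  $\langle Y\rangle=[Y]$ if $Y$ has rational singularities.
\end{enumerate}
As we work over $\CC$, a map of varieties that is injective on a dense open set
is birational onto its image.

Extend $w\mapsto[w]:=[X^w]$ to linear combinations of strings. On strings of
length two, define operators
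$$ H(xx')=\begin{cases}x'x-xx'&\text{if }x>x',\\0&\text{if }x\le x',\end{cases}
   \qquad\qquad \rho=1+(1-u)H. $$
A subscript $j$ on such an operator means that it acts in positions $j,j+1$.
Since $1+H$ sorts two letters, it is idempotent and satisfies the braid
relation. Hence
\begin{equation}\label{eq:hecke}
  H^2=-H,\qquad H\rho=uH,\qquad H_1H_2H_1=H_2H_1H_2.
\end{equation}
The transposition $s_j\in GL_n$ of $e_j$ and $e_{j+1}$ acts on $K^T(Fl)$,
exchanging $y_j$ and $y_{j+1}$ in the coefficients. Its effect on the basis is
well known; see e.g.\ \cite{MNS}.

\begin{Lemma}\label{lem:reflect}
  With $u=y_j/y_{j+1}$, we have $s_j[w]=[\rho_jw]$.
\end{Lemma}

\begin{proof}
  Let $\mathcal B$ be the Borel subgroup whose orbits are the cells, and
  $\mathcal P$ the parabolic generated by $\mathcal B$ and $s_j$. If
  $w_j\le w_{j+1}$, then $X^w$ is $\mathcal P$-stable. Otherwise
  $\mathcal P\times^{\mathcal B}X^w$ maps birationally onto $X^{w'}$, where $w'$
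  has these two letters exchanged. It also fibers over
  $\mathbb P^1=\mathbb P\langle e_j,e_{j+1}\rangle$, with fibers $s_jX^w$ over
  $e_j$ and $X^w$ over $e_{j+1}$. Restriction to the two fixed points shows that
  $[e_j]=u[e_{j+1}]+(1-u)[\mathbb P^1]$. Pull this back and push it forward,
  using (F3).
\end{proof}

\subsection{Ordered tiles}

An \defn{ordered tile} has one letter of the alphabet on each edge. We list
these tiles, with their names and signed weights, as the terms of an operator
$L(q)$ taking (West, South) to (North, East). For $x,x'\ne0$,
$$\begin{array}{rcl@{\qquad}l}
  00&\mapsto&(1-q)\,00&\text{(equivariant)},\\
  0x&\mapsto&x0+0x&\text{(crossing, dot)},\\
  x0&\mapsto&0x+q\,x0&\text{(crossing, fusor)},\\
  xx'&\mapsto&H(xx')&\text{(crossing, displacer, if $x>x'$)}.
\end{array}$$
From now on we regard $0$ as the absence of a pipe. The only constraint is then
that \emph{when two pipes meet in a tile, the one from the West has the
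strictly larger letter}. We define $\wt$, $\eqv$ and $\fusing$ as before.

\begin{Lemma}[Yang--Baxter equation]\label{lem:YBE}
  Let $M(q,q')=L_2(q')L_1(q)$, acting on strings of length three. If $q'=uq$,
  then $\rho_1\,M(q',q)=M(q,q')\,\rho_2$.
\end{Lemma}

\begin{proof}
  The number of nonzero letters is preserved. If it is zero, both sides are
  $(1-q)(1-q')$. If it is three, then $L=H$ and we have the braid relation
  \eqref{eq:hecke}.

  With one nonzero letter, use the basis $x00,\,0x0,\,00x$, inputs indexing
  columns. Then $M(q,q')$, $\rho_1$, $\rho_2$ are
  $$ \mat{q(1-q')&1-q'&0\\ q'&q'&1-q\\ 1&1&1-q},\quad
     \mat{1&1-u&0\\0&u&0\\0&0&1},\quad
     \mat{1&0&0\\0&1&1-u\\0&0&u}. $$
  With two, use the blocks $0xx',\,x0x',\,xx'0$, the entries being operators on
  the pair $xx'$. Now the three matrices are
  $$ \mat{H&H&0\\1&q&H\\1&q&q'H},\quad
     \mat{u&0&0\\1-u&1&0\\0&0&\rho},\quad
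     \mat{\rho&0&0\\0&u&0\\0&1-u&1}. $$
  Using $q'=uq$ and $H\rho=uH$, both sides multiply out to
  $$ \mat{q(1-q')&1-q'&(1-u)(1-q')\\ q'&q'&u(1-q')\\ 1&1&1-q'}
     \quad\text{and}\quad
     \mat{uH&uH&0\\ \rho&q'+(1-u)H&H\\ \rho&q'\rho&q'H} $$
  in the respective cases.
\end{proof}

\subsection{One row}

Let $p$ be the largest letter other than $0$, and $Fl$ a flag manifold whose
strings contain $p$ at most once. Put $\epsilon=p$ if they contain it, and
$\epsilon=0$ otherwise. Consider rows of $n$ ordered tiles, with parameters
$q_j=z/y_j$ for an indeterminate $z$, having South side $w$, West edge $0$ and
East edge $\epsilon$. Let $\calT w$ be the sum of their North sides, with
signed weights. Equivalently, $\calT w$ is the coefficient of a final letter
$\epsilon$ in $L_n(q_n)\cdots L_1(q_1)(0w)$.

\begin{Proposition}\label{prop:row}
  Let $\pi$ be the map forgetting $F_p$, and let
  $\eu_p(z)=\sum_k(-z)^k[\Lambda^k(\CC^n/F_p)^*]$. Then
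  $$ [\calT w]=\pi_*\big([w]\,\eu_p(z)\big). $$
  Moreover, each such row $P$, with North side $w'$, has
  $$ |w'|=|w|-\#\{\text{$0$s in $w$}\}+\eqv(P)-\fusing(P). $$
\end{Proposition}

\begin{proof}
  Both sides of the first equation define linear maps on $K^T(Fl)[z]$, and both
  commute with every $s_j$. On the right this holds because $\pi$ and
  $\CC^n/F_p$ are $GL_n$-equivariant. On the left, let $\calT'$ be $\calT$ with
  $y_j,y_{j+1}$ exchanged. Lemmas \ref{lem:reflect} and \ref{lem:YBE} give
  $s_j[\calT w]=[\rho_j\calT'w]=[\calT\rho_jw]$, as needed.

  So if the two maps agree on $[w]$, they agree on $s_j[w]$. By lemma
  \ref{lem:reflect}, after canceling $1-u$, they then agree on the string with
  $w_j,w_{j+1}$ sorted. It is therefore enough to treat the weakly decreasing
  string $w$, for which $X^w$ is a point.

  Say this $w$ has $k$ zeros. The first $k$ tiles are equivariant. The other
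  South labels are nonzero, so once a vertical edge is nonzero, all later ones
  are. If $\epsilon=0$, every pipe must thus go straight up. If $\epsilon=p$,
  the pipe $p$ must turn East in column $k+1$ and cross all the others. In both
  cases $\calT w$ is $\prod_{j\le k}(1-z/y_j)$ times the string of the point
  $\pi(X^w)$. This product is also the restriction of $\eu_p(z)$ to $X^w$.

  For the second equation, place the tiles from West to East. Let $v$ be the
  North labels so far, $x$ the current vertical label, and $v'$ the remaining
  South labels. By the list of tiles, the number
  $$ |vxv'|-\#\{\text{nonzero letters in }v\}-\#\{\text{$0$s in }v'\} $$
  rises by one at an equivariant tile, drops by one at a displacer, and is
  otherwise constant. It begins at $|w|-\#\{\text{$0$s in }w\}$ and ends at
  $|w'|$.
\end{proof}

\subsection{A trapezoid}

Take the alphabet $1<R<p_1<\dots<p_h<0$, where $h\le n$. Let $w$ be a string
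that contains each $p_i$ at most once and has no $0$ among its first $h$
letters. A \defn{$w$-trapezoid} $P$ is an ordered tiling of the squares $(i,j)$
with $1\le i\le h$ and $i\le j\le n$, in matrix coordinates, such that
\begin{itemize}
\item the bottoms of the columns read $w$, and the West edges are $0$;
\item the East edge of row $i$ is $p_i$ if that letter occurs in $w$, and $0$
  otherwise.
\end{itemize}
The parameter at $(i,j)$ is $y_i/y_j$. The North side $N(P)$ is a string in
$1,R,0$, so it indexes a Schubert variety of two-step flags
$F=(F_1\subseteq F_R)$. Extend any such flag to a flag $F^+$ for the whole
alphabet by setting $F_{p_i}=F_R+E_i$.

The next proposition takes the place of \cite{K}. Its $Y$ is a projected
Richardson variety, as in \cite{KLS}, but we need no theory of those.

\begin{Proposition}\label{prop:trap}
  Let $Y^\circ$ be a nonempty set of two-step flags such that
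  \begin{equation}\label{eq:sandwich}
    F^+\in X^w_\circ\ \Longrightarrow\ F\in Y^\circ\ \Longrightarrow\ F^+\in X^w.
  \end{equation}
  Then its closure $Y$ is a $T$-stable variety, and
  $$ \langle Y\rangle=\sum_{w\text{-trapezoids }P}
     (-1)^{\fusing(P)}\,\wt(P)\,[X^{N(P)}]. $$
  Each $P$ satisfies $|N(P)|=\dim Y+\eqv(P)-\fusing(P)$.
\end{Proposition}

\begin{proof}
  Complete each trapezoid to an $h\times n$ rectangle by extending the first
  $h$ pipes straight down. This gives every tiling of the rectangle, with these
  boundary conditions, that has nonzero weight. Indeed, suppose inductively that
  column $j\le h$ has West edges $0$ in rows $j,\dots,h$. If its pipe turned
  East below row $j$, the tile at $(j,j)$ would be equivariant, of weight
  $1-y_j/y_j=0$.

  Apply proposition \ref{prop:row} to rows $i=h,\dots,1$, with $z=y_i$. By the
  projection formula, our sum equals
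  $$ \pi_*\Big([X^w]\prod_{i=1}^h\eu_{p_i}(y_i)\Big), $$
  where $\pi$ now forgets all the $F_{p_i}$.

  The vectors $e_i$ give an invariant section of
  $\bigoplus_i\mathrm{Hom}(\CC e_i,\CC^n/F_{p_i})$, with zero scheme
  $$ \Omega=\{F\in Fl: E_i\subseteq F_{p_i}\text{ for all }i\}. $$
  This contains $F^+$ for $F\in Y^\circ$, so is nonempty. Put $k_i=\dim F_{p_i}$
  and $k_{h+1}=n$. Choosing the subspaces from largest to smallest shows that
  $\Omega$ is a tower of Grassmann bundles, of codimension
  $\sum_i i(k_{i+1}-k_i)=\sum_i(n-k_i)$. That is the rank of our vector bundle,
  so the Koszul complex gives $[\Omega]=\prod_i\eu_{p_i}(y_i)$. Being
  irreducible and stable under the opposite Borel subgroup, $\Omega$ is an
  opposite Schubert variety. By (F2), our sum is $\pi_*[Z]$ for
  $Z=X^w\cap\Omega$.

  The flags of the form $F^+$ make up an open subset $\Omega^\circ$ of $\Omega$:
  the condition is that $e_i\notin F_{p_{i-1}}$ whenever $p_i$ occurs in $w$,
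  where $p_0=R$. On this set $\pi$ is injective. Both $\Omega^\circ$ and
  $X^w_\circ$ meet the irreducible $Z$, so $\Omega^\circ\cap X^w_\circ$ is open
  and dense in $Z$. By \eqref{eq:sandwich},
  $$ \pi(\Omega^\circ\cap X^w_\circ)\subseteq Y^\circ\subseteq\pi(Z). $$
  Hence $\pi$ maps $Z$ birationally onto $Y$, and $\pi_*[Z]=\langle Y\rangle$.

  Finally, row $i$ of the rectangle has $n-k_i$ zeros on its South side, and
  $\dim Y=|w|-\sum_i(n-k_i)$. Summing the second equation of proposition
  \ref{prop:row} over the rows gives the last claim.
\end{proof}

\section{The direct sum variety, one half at a time}\label{sec:halves}

We work $T$-equivariantly until the last step. Accordingly, give the square in
row $i$ and column $j$ the parameter
\begin{equation}\label{eq:params}
  y_i/y_j\ \text{ in the lower half},\qquad
  y_j/y_{n+1-i}\ \text{ in the upper half}.
\end{equation}
Let $E=E_m$, so that $\CC^n=E\oplus A$. Write $\rX^{\lambda'}\subseteq Gr_r(B)$,
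$\rX^{\lambda''}\subseteq Gr_{a-r}(A)$ and $\rX^\lambda\subseteq Gr_a(B\oplus A)$
for the Schubert varieties defined by the reversed bases $e_b,\dots,e_1$ and
$e_n,\dots,e_{m+1}$, and by their concatenation. We will use the following
consequence of echelon form.
\begin{enumerate}
\item[($*$)] If the coordinates are split into two consecutive blocks, the
  pivots of a subspace are those of its projection to the first block together
  with those of its intersection with the second.
\end{enumerate}

\subsection{Each half is a trapezoid}

The pipes of a lower half all start on $R^b\mu$, and $b-r$ of the $R$-pipes
leave to the East. So its North side $\omega$ has $c$ $1$s, $r$ $R$s, and
otherwise $0$s. Such strings index the Schubert varieties of
$Fl(c,c+r;E)$. In an upper half sitting on such an $\omega$, the $R$-pipes and
$Q$-pipes are just enough to fill the West side. Hence $\nu(P)$ is a bit string.

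Put an upper half in \defn{standard position} by reflecting it and exchanging
$0$ with $1$. A lower half is in standard position already. From the South
string of a half in standard position, form a string $w$ as follows. For $x=R$
and for $x=Q$, if the rows with East label $x$ are $i_1<\dots<i_k$, replace the
last $k$ occurrences of $x$ by $p_{i_1},\dots,p_{i_k}$, in that order.

\begin{Lemma}\label{lem:dictionary}
  The fillings of a half with given South string that satisfy (P1) and (P2)
  correspond bijectively to the $w$-trapezoids. The bijection preserves the
  North side and the kind of each tile.
\end{Lemma}

\begin{proof}
  Keep only the last letter of each word. Give the \defn{name} $p_i$ to the pipe
  leaving to the East in row $i$, and let the other pipes keep their labels as
  names. Pipes with equal labels never meet, by (P1) and because words have
  distinct letters. So they leave in the order they entered (reading along the
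  North side, then down the East side), and the names on the South side spell
  $w$.

  We must check that at each meeting the pipe from the West has the larger name.
  A $1$-pipe never enters a meeting from the West, by (P1) and because $1$ comes
  last in a word. That leaves an $R$-pipe and a $Q$-pipe, both leaving to the
  East. The one from the West leaves in the lower row if and only if they cross
  an odd number of times from this tile on. This number is odd at all their
  meetings if and only if there is no next-to-last crossing and every shared
  displacer is followed by a crossing. That is exactly (P2).

  Conversely, take a $w$-trapezoid and give each pipe the original label of its
  South end. Pipes with equal labels start with weakly increasing names. They
  cannot have a first meeting, since the left one would enter it from the West.
  As $1$ is the least name, (P1) follows, and (P2) follows from the equivalence
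  above. The words are recovered uniquely from West to East, each displacer
  appending its South label. The letters of a word stand for pipes that entered
  the row from left to right with strictly decreasing names. So the letters are
  distinct, and $1$ can only be last. Since no name in row $i$ exceeds $p_i$, a
  word on the East boundary has just one letter, as it should.
\end{proof}

\subsection{The lower $b$ rows}

\begin{Proposition}\label{prop:lower}
  Let
  $Y=\{(F_1\subseteq B'\oplus F_1): B'\in\rX^{\lambda'},\ F_1\in X^\mu\}$.
  Then in $K^T(Fl(c,c+r;E))$,
  $$ [Y]=\sum_{\text{lower halves }P}(-1)^{\fusing(P)}\,\wt(P)\,[X^{\omega(P)}], $$
  and each $P$ has $|\omega(P)|=\dim Y+\eqv(P)-\fusing(P)$.
\end{Proposition}

\begin{proof}
  Here $h=b$ and $w=R^rp_{i_1}\cdots p_{i_{b-r}}\mu$, the subscripts being those
  $i$ with $\lambda'_{b+1-i}=0$. Define $Y^\circ$ like $Y$, using the open cells.

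  The string of $F^+$ consists of $b$ letters other than $0,1$, followed by
  $\mu$, if and only if $F_1\in X^\mu_\circ$ and $F_R+B=B\oplus F_1$. The latter
  says that $F_R=B'\oplus F_1$ for some $B'\subseteq B$. In that case $p_i$ is
  absent if and only if $e_i\in B'+E_{i-1}$, that is, $b+1-i$ is a pivot of $B'$
  in the reversed basis. So $F\in Y^\circ$ exactly when the string of $F^+$ is
  $w$ up to a permutation of the first $b$ letters. In $w$ these are sorted, so
  (F1) gives \eqref{eq:sandwich}.

  Now apply proposition \ref{prop:trap} and lemma \ref{lem:dictionary}. We have
  $\langle Y\rangle=[Y]$ because $Y\cong X^{\lambda'}\times X^\mu$.
\end{proof}

\subsection{The upper $a$ rows, by duality}

Consider the variety
$$ \Gamma=\{(F,A',V): F_1\oplus A'\subseteq V\subseteq F_R\oplus A\}
   \ \subseteq\ Fl(c,c+r;E)\times\rX^{\lambda''}\times Gr_{a+c}(\CC^n), $$
with projections $f$ and $g$ to the first and last factors. It is a
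$Gr_r(\CC^{2r})$-bundle over the product of the first two. So $f$ is locally
trivial, of some relative dimension $\delta$, and the preimage of a variety with
rational singularities is another such.

Let $\Gamma^\circ$ be the open set where $V\cap E=F_1$ and $V\cap A=A'$. It
meets every fiber of the Grassmann bundle, in the graphs of isomorphisms
$F_R/F_1\to A/A'$. On $\Gamma^\circ$ we also have $\pr_EV=F_R$ by dimension, so
$g$ is injective there.

\begin{Proposition}\label{prop:upper}
  For each Schubert variety $X^\omega\subseteq Fl(c,c+r;E)$,
  $$ g_*f^*[X^\omega]=\sum_{\text{upper halves $P$ on }\omega}
     (-1)^{\fusing(P)}\,\wt(P)\,[X^{\nu(P)}], $$
  and each $P$ has $|\nu(P)|=|\omega|+\delta+\eqv(P)-\fusing(P)$.
\end{Proposition}

\begin{proof}
  The description of $\Gamma^\circ$ shows that $g$ maps $f^{-1}(X^\omega)$
  birationally onto the closure $Y_\omega$ of the nonempty set
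  $$ Y_\omega^\circ=\{V: (V\cap E\subseteq\pr_EV)\in X^\omega_\circ,\
     V\cap A\in\rX^{\lambda''}_\circ\}. $$
  So $g_*f^*[X^\omega]=\langle Y_\omega\rangle$ and
  $\dim Y_\omega=|\omega|+\delta$.

  We apply proposition \ref{prop:trap}, with $h=a$, to the flags
  $F_1=F_R=V^\perp$ in the dual space with ordered basis $e_n^*,\dots,e_1^*$.
  Recall that $j$ is a pivot of a subspace if and only if $n+1-j$ is not a pivot
  of its annihilator. So duality acts on the strings of Schubert varieties by
  reflecting and exchanging $0$ with $1$, just as in passing to standard
  position. The characters of the dual basis are $y_n^{-1},\dots,y_1^{-1}$,
  which gives the parameters \eqref{eq:params}. By lemma \ref{lem:dictionary},
  it only remains to check \eqref{eq:sandwich}.

  The flag $F^+$ consists of the annihilators of the $V\cap E_{n-i}$. Moved back
  from standard position, its string has $0$ at the nonpivots of $V$, has $1$ at
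  the pivots of $V\cap E$, and has $p_i$ at the pivot (if any) that is lost in
  passing from $V\cap E_{n+1-i}$ to $V\cap E_{n-i}$. By ($*$),
  \begin{itemize}
  \item its first $m$ letters, with each $p_i$ changed to $R$, form the string
    of $(V\cap E\subseteq\pr_EV)$;
  \item $p_i$ is among its last $a$ letters if and only if
    $V\cap A\cap E_{n+1-i}\ne V\cap A\cap E_{n-i}$, that is, $i$ is a pivot of
    $V\cap A$ in the reversed basis.
  \end{itemize}
  Also, every $p_i$ occurs when $\dim(V\cap E)=c$. So $V\in Y^\circ_\omega$
  exactly when the string of $F^+$ is $w$ up to permutations within two sets of
  positions: those of the $R$s of $\omega$, and those of the block $A$. In
  standard position $w$ is sorted on each set, so (F1) gives
  \eqref{eq:sandwich}.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}

Take $Y$ as in proposition \ref{prop:lower}. At a point of $f^{-1}(Y)$ we have
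$F_1\subseteq V\subseteq B'\oplus F_1\oplus A$, so $V=V'\oplus F_1$ with
$V'\subseteq B\oplus A$. On $\Gamma^\circ$ we have $B'=\pr_BV'$ and
$A'=V'\cap A$. By ($*$), a subspace $V'$ lies in $\rX^\lambda_\circ$ exactly when
this projection and intersection lie in $\rX^{\lambda'}_\circ$ and
$\rX^{\lambda''}_\circ$. Thus $g$ maps $f^{-1}(Y)$ birationally onto
$\rX^\lambda\oplus X^\mu\cong X^\lambda\times X^\mu$, and both have rational
singularities.

A pipe dream is a lower half together with an upper half on the same $\omega$.
So (F3) and propositions \ref{prop:lower} and \ref{prop:upper} give
$$ [\rX^\lambda\oplus X^\mu]=g_*f^*[Y]
   =\sum_P(-1)^{\fusing(P)}\,\wt(P)\,[X^{\nu(P)}] $$
in $T$-equivariant $K$-homology. Since $\dim Y+\delta=|\lambda|+|\mu|$, the
dimension counts in the two propositions add up to the stated formula for
$\fusing(P)$.

Restrict to $S$, by setting $y_j=\exp(t)$ for $j\le b+d$ and $y_j=1$ otherwise.
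The parameters \eqref{eq:params} become $\exp(t)$ on the shaded squares and $1$
elsewhere. The reversals of $A$ and $B$ are products of reflections $s_j$ for
which now $u=1$, and these act trivially by lemma \ref{lem:reflect}. So the left
side becomes $[X^\lambda\oplus X^\mu]$. \qed

\end{document}
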